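\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.3em,label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FM}{\mathcal F}
\newcommand{\Sph}{\mathrm{Sph}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wrho}{\widehat\rho}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Determinantal Gaussian zero sets]
{Classification of determinantal zero sets of Gaussian analytic functions}
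\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Peres and Vir\'ag found a Gaussian analytic function whose zeros form a
determinantal process, and Krishnapur found two matrix-valued families with
the same property. We prove the converse of these theorems. Fill a square
matrix with independent copies of a Gaussian analytic function on a plane
domain. If its determinant has determinantal zeros then, up to a
deterministic factor and a univalent change of variable, the function is
the i.i.d.\ Gaussian power series or a Gaussian polynomial of degree one.
No symmetry is assumed, and the correlation kernel may be any measurable
function, Hermitian or not. For holomorphic correlation kernels the
determinant may be replaced by any homogeneous polynomial, and no new zero
process appears. In particular, this construction never yields the infinite
Ginibre process, a hyperbolic process with noninteger parameter, or the
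Bergman process of an annulus.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Which Gaussian analytic functions have determinantal zeros? The question
arises from the theorem of Peres and Vir\'ag~\cite{PV}, who showed that the
zeros of the power series with independent standard complex Gaussian
coefficients form the Bergman determinantal process of the disk.
Krishnapur~\cite{Kthesis,K} enlarged the setting to homogeneous polynomials
in independent copies of a Gaussian analytic function, and obtained two
determinantal families,
\begin{equation}\label{eq:models}
 \det\Bigl(\sum_{n\ge0}G_nz^n\Bigr)\qquad\text{and}\qquad\det(G_0+zG_1).
\end{equation}
Here the $G_n$ are independent $m\times m$ matrices with independent
standard complex Gaussian entries. Other natural candidates fail. This is
the case for the remaining isometry-invariant Gaussian functions on the
plane, sphere and disk~\cite{HKPV}, and for the Gaussian Laurent series on
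an annulus~\cite{KS}. Those negative results rest on explicit formulas for
particular covariances. We know of no earlier result for a general
covariance, even in the scalar case.

We show that the list~\eqref{eq:models} is complete. For scalar functions
and for matrix determinants, we assume nothing about the correlation kernel
beyond measurability. For a general homogeneous polynomial we work with
holomorphic correlation kernels, the class considered by
Krishnapur~\cite[Chapter~3]{Kthesis} and by Fang, Guo, Hou and
Zhou~\cite[Appendix~A]{FGHZ}.

\subsection{The setting and three main results}\label{subsec:results}

Let $\Lambda\subset\C$ be a connected open set, let $\D$ be the unit disk,
and let $dA$ be Lebesgue measure. A \emph{Gaussian analytic function} on
$\Lambda$ is a series $f=\sum_n\xi_n\psi_n$, with independent standard
complex Gaussians $\xi_n$ and holomorphic $\psi_n$, whose covariance
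\[
 K(z,w)=\sum_n\psi_n(z)\overline{\psi_n(w)}
\]
converges locally uniformly. The \emph{rank} of $K$ is the dimension of the
span of the $\psi_n$. We always assume that $K(z,z)>0$ on $\Lambda$ and that
the rank is at least two. This only excludes deterministic zeros and the
empty zero set.

We say that $K$ is of \emph{disk type} if
\begin{equation}\label{eq:disk-type}
 K(z,w)=\frac{h(z)\overline{h(w)}}{1-g(z)\overline{g(w)}},
\end{equation}
where $h$ is holomorphic and zero-free and $g:\Lambda\to\D$ is univalent.
It is of \emph{sphere type} if
\begin{equation}\label{eq:sphere-type}
 K(z,w)=h_0(z)\overline{h_0(w)}+h_1(z)\overline{h_1(w)},
\end{equation}
where $h_0,h_1$ are holomorphic without common zeros and $g=h_1/h_0$ is a
univalent map into the Riemann sphere.

Let $Q\ne0$ be a homogeneous polynomial of degree $m\ge1$ on $\C^k$, and let
$f_1,\dots,f_k$ be independent copies of $f$. Following Krishnapur, we call
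\begin{equation}\label{eq:polygaf}
 F=Q(f_1,\dots,f_k)
\end{equation}
a \emph{polygaf}. Write $Z(F)$ for its zeros, counted with multiplicity,
and $\FM_n$ for their $n$th factorial moment measure. The process $Z(F)$ is
\emph{determinantal} if there are a Radon measure $\mu$ and a Borel function
$L:\Lambda\times\Lambda\to\C$ such that
\begin{equation}\label{eq:determinantal}
 d\FM_n=\det[L(z_i,z_j)]_{i,j=1}^n\,d\mu(z_1)\cdots d\mu(z_n),\qquad n\ge1.
\end{equation}
The kernel $L$ is called \emph{holomorphic} if it is holomorphic in its
first variable and antiholomorphic in its second.

The hyperbolic process $H_\alpha$, $\alpha>0$, and the spherical ensemble
$\Sph_m$ are the determinantal processes with the respective data
\begin{align*}
 L(z,w)&=(1-z\bar w)^{-\alpha-1},&
 d\mu&=\tfrac\alpha\pi(1-|z|^2)^{\alpha-1}dA\quad\text{on }\D,\\
 L(z,w)&=(1+z\bar w)^{m-1},&
 d\mu&=\tfrac m\pi(1+|z|^2)^{-m-1}dA\quad\text{on }\C.
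\end{align*}
The theorems of~\cite{PV,K} state that the two functions
in~\eqref{eq:models} have zero processes $H_m$ and $\Sph_m$.

\begin{theorem}[Gaussian functions and their determinants]\label{thm:matrix}
Let $m\ge1$, and let $M$ be an $m\times m$ matrix of independent Gaussian
analytic functions with common covariance $K$. Then $Z(\det M)$ is
determinantal if and only if $K$ is of disk type or of sphere type.
\end{theorem}

For $m=1$, a covariance of sphere type produces at most one zero. Hence the
Peres--Vir\'ag function, restricted to a subdomain and transported
conformally, is up to a zero-free factor the only Gaussian analytic function
with a determinantal zero set that can contain two points.

\begin{theorem}[Homogeneous polynomials]\label{thm:polygaf}
Let $F$ be a polygaf of degree $m$ whose zeros are determinantal with a
holomorphic kernel. Then one of the following holds.
\begin{enumerate}
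\item $K$ is of disk type, and $Z(F)$ has the law of $g^{-1}(H_m)$.
\item $K$ is of sphere type, and $Z(F)$ has the law of $g^{-1}(\Sph_m)$.
\end{enumerate}
\end{theorem}

In the first case the zero process also fixes the law of the function.

\begin{theorem}[The function law]\label{thm:function}
In case \textup{(i)} of Theorem~\ref{thm:polygaf}, there is a constant $c>0$
such that, as random analytic functions on $\Lambda$,
\[
 F\ \overset d=\ c\,h^m\det\Bigl(\sum_{n\ge0}G_ng^n\Bigr).
\]
\end{theorem}

These two theorems determine the covariance and the indicated laws. We do
not claim that they determine the polynomial $Q$ itself.

\begin{corollary}\label{cor:excluded}
None of the following is the zero process of a polygaf: the infinite Ginibre
process; $H_\alpha$ with $\alpha$ not an integer; the determinantal process
of the Bergman kernel of an annulus $\{r<|z|<1\}$, $0<r<1$.
\end{corollary}

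Every $H_\alpha$ is the zero process of a canonical random analytic
function~\cite[Theorem~1.1]{FGHZ}. The corollary shows that at noninteger
parameters such a function cannot be obtained from Krishnapur's
construction, whatever the covariance and the polynomial.

\subsection{Method and relation to earlier work}\label{subsec:method}

Our starting point is the Poincar\'e--Lelong formula. Fang, Guo, Hou and
Zhou~\cite{FGHZ} also treat the centered logarithmic modulus of a function
as a centered potential of its zeros, and use the determinantal law to
decide what the function can be. We consider a function whose Gaussian
structure is prescribed. The covariance of its logarithmic modulus is then
$\Psi(D)$, where $D$ is the diastasis of $K$ in the sense of
Calabi~\cite{Calabi} and $\Psi$ depends only on $Q$. A holomorphic
correlation kernel has a diastasis $\widetilde D$ of its own. Equating the
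two descriptions of the pair correlation gives
\[
 \Delta_z\Delta_w\Psi(D)=-m^2\lambda(z)\lambda(w)e^{-\widetilde D},
 \qquad \Delta=\partial\bar\partial,\quad\lambda(z)=\Delta\log K(z,z).
\]
We solve this equation for all three unknowns $\Psi$, $D$ and
$\widetilde D$. After complexification, its first-order term along $z=w$,
with $\bar z$ and $\bar w$ kept apart, forces the metric $\lambda|dz|^2$ to
have constant curvature. A sign condition then leaves two values of the
curvature.

To handle arbitrary kernels, we show that the second and third correlation
functions of a Gaussian determinant are real-analytic multiples of the
squared modulus of the Vandermonde determinant. An identity between cyclic
products of the kernel at four points then puts the pair correlation in the
form that a holomorphic kernel would give.

Several ingredients are due to others. The passage from curvature to a
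kernel by a gauge change and polarization is Calabi's rigidity. It was
applied to Gaussian zeros by Sodin~\cite{Sodin}, and invariant determinantal
kernels are classified by related arguments in~\cite[Chapter~3]{Kthesis}
and~\cite[Appendix~A]{FGHZ}. In those classifications constant curvature
comes from an assumed symmetry; here it has to be proved. The chaos
expansion of the logarithmic modulus was used by Sodin and
Tsirelson~\cite{ST}, and for polygafs in~\cite{Kthesis}. Our formula for the
correlation functions combines the divided differences of Nazarov and
Sodin~\cite{NS} with an analogue of the partial Schur decomposition of random
matrix theory. Cyclic products are a standard tool for recovering a matrix
from its principal minors; see~\cite{LS}. Finally,
Theorem~\ref{thm:function} uses the classification of covariant functions
in~\cite{FGHZ}, which we state in Section~\ref{subsec:function-proof}.

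\subsection{Organization}

Section~\ref{sec:preliminaries} introduces the logarithmic field and the
polarized notation, and reduces the classification to a small disk.
Section~\ref{sec:rigidity} solves the pair-correlation equation.
Section~\ref{sec:determinants} removes the assumption on the kernel and
proves Theorem~\ref{thm:matrix}. Section~\ref{sec:polygafs} contains the
proofs of the remaining results.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $F$ is a polygaf of degree $m$ and
$\Delta=\partial\bar\partial$ is one quarter of the Laplacian. If $K$ has
rank at least $n$, the Gaussian vector $(f(z),\dots,f^{(n-1)}(z))$ is
nondegenerate for $z$ outside a discrete set. Indeed, the Wronskian of $n$
linearly independent functions among the $\psi_j$ is not identically zero.

\subsection{The centered logarithmic field}

Put
\[
 \lambda(z)=\Delta\log K(z,z),\qquad
 D(z,w)=\log\frac{K(z,z)K(w,w)}{|K(z,w)|^2}\in[0,\infty].
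\]
Since $\lambda(z)K(z,z)^2$ is the covariance determinant of $(f(z),f'(z))$,
we have $\lambda>0$ outside a discrete set. For real
$\chi\in C_c^\infty(\Lambda)$, let $N(\chi)$ be the sum of $\chi$ over
$Z(F)$. Let $\xi$ be a standard complex Gaussian vector in $\C^k$.

\begin{lemma}\label{lem:field}
The intensity of $Z(F)$ is $\rho_1=m\lambda/\pi$. There are numbers
$c_j\ge0$, depending only on $Q$, with $c_1>0$ and
$\sum_{j\ge1}c_j=\Var\log|Q(\xi)|^2<\infty$, such that
$\Psi(u)=\sum_{j\ge1}c_je^{-ju}$ satisfies
\begin{equation}\label{eq:covariance}
 \Cov(N(\chi_1),N(\chi_2))=\frac1{\pi^2}\iint
 \Delta\chi_1(z)\Delta\chi_2(w)\Psi(D(z,w))\,dA(z)\,dA(w).
\end{equation}
On the open set where $[K(z_i,z_j)]_{i,j\le n}$ is invertible, $\FM_n$ has a
real-analytic density $\rho_n$.
\end{lemma}
\begin{proof}
Define
\[
 X(z)=\log|F(z)|^2-m\log K(z,z)-\E\log|Q(\xi)|^2.
\]
By homogeneity, $X(z)$ has the law of the centered variable
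$\log|Q(\xi)|^2-\E\log|Q(\xi)|^2$, which has all moments. The identity
$N(\chi)=\pi^{-1}\int\Delta\chi\,\log|F|^2dA$ gives the intensity and
\[
 N(\chi)-\E N(\chi)=\frac1\pi\int\Delta\chi\,X\,dA.
\]

Expand $\log|Q(\xi)|^2$ in complex Hermite polynomials. It is invariant under
$\xi\mapsto e^{it}\xi$, so only the bidegrees $(j,j)$ occur. Let $c_j$ be the
squared norm of the $(j,j)$ component. Mehler's formula gives
$\E X(z)X(w)=\sum_{j\ge1}c_j|\theta|^{2j}$, where $\theta$ is the correlation
coefficient of $f(z)$ and $f(w)$. Since $|\theta|^2=e^{-D}$, this
proves~\eqref{eq:covariance}. The function $|\xi|^2-k$ has bidegree $(1,1)$,
and independence of $|\xi|$ and $\xi/|\xi|$ gives
\[
 \Cov(|\xi|^2,\log|Q(\xi)|^2)=m\Cov(|\xi|^2,\log|\xi|^2)>0.
\]
Hence $c_1>0$.

Where the matrix $[K(z_i,z_j)]$ is invertible, the points are distinct, and
as a distribution $\FM_n$ equals
$\pi^{-n}\Delta_{z_1}\cdots\Delta_{z_n}\E\prod_i\log|F(z_i)|^2$.
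This expectation is the integral of a fixed function against a Gaussian
density. The density is holomorphic in the covariance entries near a
positive definite matrix, with a locally uniform Gaussian bound. The
expectation is therefore real-analytic in the points.
\end{proof}

Write $\wrho_n=\rho_n/\prod_i\rho_1(z_i)$ and $R=1-\wrho_2$. Where $D>0$ and
$\lambda(z)\lambda(w)>0$, formula~\eqref{eq:covariance} says that
\begin{equation}\label{eq:pair}
 \Delta_z\Delta_w\Psi(D)=-m^2\lambda(z)\lambda(w)R(z,w).
\end{equation}

Suppose that~\eqref{eq:determinantal} holds. The determinant vanishes on the
diagonals, so the zeros are almost surely simple. They also avoid the set
where $L(z,z)=0$, which has intensity zero. Since
$L(z,z)\,d\mu=\rho_1\,dA$, every $\FM_n$ is absolutely continuous, and
Lebesgue almost everywhere
\begin{equation}\label{eq:normalized}
 \wrho_n=\det[\kappa(z_i,z_j)]_{i,j=1}^n,\qquad
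 \kappa(z,w)=\frac{L(z,w)}{L(z,z)}.
\end{equation}

\subsection{Polarization}

For a disk $U$, let $U^*=\{\bar z:z\in U\}$. A real-analytic function of
$(z,w)$ near a diagonal point is the restriction to $p=\bar z$, $q=\bar w$ of
a holomorphic function of $(z,w,p,q)\in U^2\times(U^*)^2$, for $U$ small. We
use the same letter for this extension, and proceed likewise with more
points. Identities persist under extension, because a holomorphic function
on a connected open set is determined by its values on an open piece of a
maximal totally real subspace.

For $\varphi$ holomorphic on $U\times U^*$, set
\begin{equation}\label{eq:bracket}
 [\varphi]=\varphi(z,p)+\varphi(w,q)-\varphi(z,q)-\varphi(w,p)
 =\int_w^z\!\!\int_q^p\partial_1\partial_2\varphi.
\end{equation}
Let $U$ be a small disk about a point $z_0$ with $\lambda(z_0)>0$, and take
$\varphi(z,p)=\log K(z,\bar p)$. Then $D=[\varphi]$. Thus $D$ is
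$(z-w)(p-q)$ times a holomorphic function close to $\lambda(z_0)$, and
$D_{zw}=D_{pq}=0$. In particular, \eqref{eq:pair} holds on $U^2$ off the
diagonal. All disks below are of this kind, and we shrink them when needed.

We say that $R$ has \emph{holomorphic form} on $U$ if, off the diagonal,
\begin{equation}\label{eq:holomorphic-form}
 R=e^{-\widetilde D},\qquad\widetilde D=[\widetilde\varphi],
\end{equation}
for some $\widetilde\varphi$ holomorphic on $U\times U^*$. If $Z(F)$ has a
holomorphic kernel $L$, then~\eqref{eq:normalized} gives this on any small
disk where $L$ does not vanish, with
$\widetilde\varphi(z,p)=\log L(z,\bar p)$.

\subsection{From a disk to the whole domain}

\begin{lemma}\label{lem:global}
Let $Z(F)$ be determinantal. If $K$ has rank two, it is of sphere type. If on
some disk $U$
\[
 K(z,w)=\frac{b(z)\overline{b(w)}}{1-\zeta(z)\overline{\zeta(w)}},
\]
with $b$ holomorphic and zero-free and $\zeta:U\to\D$ univalent, then $K$ is
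of disk type.
\end{lemma}
\begin{proof}
A kernel of rank two has the form~\eqref{eq:sphere-type} with $g$
nonconstant. In the second case, restriction to $U$ is injective on the
reproducing kernel Hilbert space of $K$. It is therefore unitary onto the
space of the restricted kernel, in which $(b\zeta^n)_{n\ge0}$ is an
orthonormal basis. Let $e_n$ be the extensions of these functions to
$\Lambda$, and put $h=e_0$ and $g=e_1/e_0$. Then
$K(z,w)=\sum_ne_n(z)\overline{e_n(w)}$, and $e_n=hg^n$ by the identity
theorem. Convergence gives $|g|<1$ off the zeros of $h$. Hence $g$ extends to
a nonconstant holomorphic map into $\D$, and~\eqref{eq:disk-type} holds.
Since $K(z,z)>0$, the function $h$ has no zeros.

In both cases $Z(F)$ is distributed as the preimage under $g$ of a random
divisor. If $g$ were not injective, the open mapping theorem would give
disjoint open sets $U_1,U_2$ and a conformal bijection $s:U_1\to U_2$ with
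$g\circ s=g$. Each zero $z\in U_1$ would be accompanied by the zero $s(z)$.
Then $\FM_2$ would charge the graph of $s$, contrary to its absolute
continuity.
\end{proof}

\section{Rigidity of the pair correlation}\label{sec:rigidity}

This section uses only the first two correlation functions on one disk. For
real $a$, write
\[
 K_a(z,w)=(1-az\bar w)^{-1/a},\qquad K_0(z,w)=e^{z\bar w}.
\]

\begin{proposition}\label{prop:rigidity}
Suppose that the zeros of $F$ in $U$ are almost surely simple and that $R$
has holomorphic form on $U$. After shrinking $U$, there are $a\in\{1,-1\}$, a
zero-free holomorphic $b$ and a univalent $\zeta:U\to\D$ such that
\begin{equation}\label{eq:normal-form}
 K(z,w)=b(z)\overline{b(w)}K_a(\zeta(z),\zeta(w)).
\end{equation}
Moreover,
\begin{equation}\label{eq:rigid-values}
 \widetilde D=(m+a)D,\qquad c_j=\frac{\min(j,m)}{j^2}\quad(j\ge1).
\end{equation}
\end{proposition}

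We keep these hypotheses for the whole section and put $Y=\Psi''$. We first
find the singularity of $Y$ at zero, then show that the curvature is
constant, and finally determine its value.

\subsection{The singularity at the diagonal}

\begin{lemma}\label{lem:pole}
Near $u=0$ there is a convergent expansion with real coefficients
\begin{equation}\label{eq:pole}
 Y(u)=\frac mu+y_0+y_1u+\cdots.
\end{equation}
\end{lemma}
\begin{proof}
Since $D_{zw}=D_{\bar z\bar w}=0$, the chain rule gives
\[
 \Delta_z\Delta_w\Psi(D)=A_2Y''(D)+A_1Y'(D)+A_0Y(D),
\]
where
\begin{gather*}
 A_2=|D_zD_w|^2,\qquad A_0=\lambda(z)\lambda(w)+|D_{z\bar w}|^2,\\
 A_1=\lambda(z)|D_w|^2+\lambda(w)|D_z|^2
      +2\operatorname{Re}(D_{z\bar w}D_wD_{\bar z}).
\end{gather*}
These coefficients, the function $D$ and the right side of~\eqref{eq:pair}
are real-analytic on $U^2$ and symmetric in $z,w$. Put $z=z_0+t$ and
$w=z_0-t$ with $t$ real, and let $\lambda_0=\lambda(z_0)$. All these
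functions become even analytic functions of $t$. Since
$u=D=4\lambda_0t^2+O(t^4)$, they are analytic functions of $u$. The leading
terms of $A_2,A_1,A_0$ are $\lambda_0^2u^2$, $4\lambda_0^2u$ and
$2\lambda_0^2$. Thus, for small $u>0$,
\[
 u^2(1+O(u))Y''+4u(1+O(u))Y'+2(1+O(u))Y
\]
is an analytic function of $u$ at zero, and so is each coefficient.

This is a regular singular equation with indicial polynomial
$(\sigma+1)(\sigma+2)$. By the Frobenius method it has an analytic particular
solution. The homogeneous equation has one solution with a simple pole and
another asymptotic to $u^{-2}$. The latter cannot occur in $Y$, because
$\Psi$ is bounded. Hence $Y-c/u$ is analytic at zero for some $c$, and
\[
 \Psi(u)=\Psi(0)+cu\log u+c'u+O(u^2).
\]

To find $c$, take a nonzero real $\chi\in C_c^\infty(\C)$ and put
$\chi_r(z)=\chi((z-z_0)/r)$. The zeros are simple and $R$ is bounded near
$(z_0,z_0)$, so
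\[
 \Var N(\chi_r)=\frac{m\lambda_0}\pi r^2\int\chi^2dA+o(r^2).
\]
We also have $D(z_0+rz,z_0+rw)=\lambda_0r^2|z-w|^2(1+O(r))$.
In~\eqref{eq:covariance}, constants and multiples of $|z-w|^2$ contribute
nothing. Since $\Delta^2(|z|^2\log|z|^2)=\pi\delta_0$, that formula gives
\[
 \Var N(\chi_r)=\frac{c\lambda_0}\pi r^2\int\chi^2dA+o(r^2).
\]
Therefore $c=m$.
\end{proof}

\subsection{Constant curvature}

\begin{lemma}\label{lem:curvature}
After shrinking $U$, there are real constants $a,\gamma$ such that
$\Delta\log\lambda=2a\lambda$ and $\widetilde D=\gamma D$.
\end{lemma}
\begin{proof}
Write
\[
 T(x,p)=\partial_x\varphi(x,p),\qquad\ell=\partial_pT,\qquad
 \widetilde T(x,p)=\partial_x\widetilde\varphi(x,p).
\]
Thus $\ell(z,\bar z)=\lambda(z)$. We may assume that $\ell$ has no zeros and
that $p\mapsto T(x,p)$ is univalent for each $x\in U$. By
Lemma~\ref{lem:pole}, equation~\eqref{eq:pair} extends to the meromorphic
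identity
\begin{equation}\label{eq:polarized}
 -\partial_z\partial_w\bigl[Y(D)D_pD_q\bigr]
 =m^2\ell(z,p)\ell(w,q)e^{-\widetilde D}.
\end{equation}

Fix $p\ne q$, and put $z=x+\eps/2$ and $w=x-\eps/2$. Then
$\partial_z\partial_w=\frac14\partial_x^2-\partial_\eps^2$. Subscripts $1$ and
$2$ will denote evaluation at $(x,p)$ and $(x,q)$, and a dot will denote
$\partial_x$. Set
\[
 \delta=T_1-T_2,\qquad J=\frac{\ell_1\ell_2}\delta,\qquad
 \alpha_i=\frac{\dot\ell_i}{\ell_i},\qquad\beta=\frac{\dot\delta}\delta,
 \qquad
 I=\frac{\ddot\ell_1}{\ell_1}+\frac{\ddot\ell_2}{\ell_2}
     -\frac{\ddot\delta}\delta.
\]
Taylor's formula gives, with errors $O(\eps^5)$,
\[
 D=\eps\delta+\tfrac{\eps^3}{24}\ddot\delta,\qquad
 D_p=\eps\ell_1+\tfrac{\eps^3}{24}\ddot\ell_1,\qquad
 -D_q=\eps\ell_2+\tfrac{\eps^3}{24}\ddot\ell_2.
\]
Together with~\eqref{eq:pole}, this yields
\[
 -Y(D)D_pD_q=\eps mJ+\eps^2y_0\ell_1\ell_2
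 +\eps^3\Bigl(y_1\delta\ell_1\ell_2+\frac m{24}JI\Bigr)+O(\eps^4).
\]
Direct differentiation shows that
$\ddot J/J-I=2(\alpha_1-\beta)(\alpha_2-\beta)$. Compare the coefficients of
$\eps$ in~\eqref{eq:polarized} and divide by $\ell_1\ell_2$. The result is
\begin{equation}\label{eq:first-order}
 \frac m{2\delta}(\alpha_1-\beta)(\alpha_2-\beta)-6y_1\delta
 =m^2\Bigl(\frac{\alpha_1-\alpha_2}2-(\widetilde T_1-\widetilde T_2)\Bigr).
\end{equation}

Now fix $x$ and use $t=T(x,p)$ as a coordinate in place of $p$. Define $V$ by
$V(t)=\dot T(x,p)$, and let primes denote $t$-derivatives. Differentiating
this definition in $p$ gives $\alpha_i=V'(t_i)$. Also $\delta=t_1-t_2$ and
$\beta=(V(t_1)-V(t_2))/(t_1-t_2)$. Equation~\eqref{eq:first-order} becomes
\begin{equation}\label{eq:functional}
 \frac{(V'(t_1)-\beta)(V'(t_2)-\beta)}{(t_1-t_2)^2}
 =\frac{B(t_1)-B(t_2)}{t_1-t_2},\qquad
 B=\frac{12y_1}m\,t+mV'-2m\widetilde T.
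\end{equation}
Put $t_1=t+\eta$ and $t_2=t-\eta$. Both sides are even in $\eta$, and
\[
 V'(t\pm\eta)-\beta=\tfrac13V'''\eta^2
   \pm\bigl(V''\eta+\tfrac16V''''\eta^3\bigr)+O(\eta^4).
\]
Hence
\[
 -\tfrac14(V'')^2+\eta^2\bigl(\tfrac1{36}(V''')^2-\tfrac1{12}V''V''''\bigr)
 =B'+\tfrac16\eta^2B'''+O(\eta^4).
\]
The constant terms give $B'=-\frac14(V'')^2$. Differentiating twice, we get
\[
 \tfrac16B'''=-\tfrac1{12}(V''')^2-\tfrac1{12}V''V''''.
\]
The terms in $\eta^2$ now force $V'''=0$.

Thus $V''$ does not depend on $p$; call it $2a(x)$. Since
$\partial_x\log\ell=V'(T)$, we obtain
$\partial_p\partial_x\log\ell=2a(x)\ell$. This shows that $a$ is holomorphic.
At $p=\bar x$ it reads $\Delta\log\lambda=2a\lambda$, so $a$ is real and
therefore constant.

Finally, $B'=-a^2$ and the definition of $B$ give
\[
 \frac{d\widetilde T}{dt}=\gamma,\qquad
 \gamma=a+\frac{6y_1}{m^2}+\frac{a^2}{2m}.
\]
Equivalently,
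$\partial_x\partial_p\widetilde\varphi=\gamma\,\partial_x\partial_p\varphi$.
By~\eqref{eq:bracket}, $\widetilde D=\gamma D$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rigidity}}

\begin{proof}
By Lemma~\ref{lem:curvature}, the metric $\lambda|dz|^2$ has constant
curvature. There is therefore a local conformal coordinate $\zeta$, vanishing
at $z_0$, with
\[
 \lambda=|\zeta'|^2(1-a|\zeta|^2)^{-2}=\Delta\log K_a(\zeta,\zeta).
\]
The harmonic function $\log K(z,z)-\log K_a(\zeta(z),\zeta(z))$ equals
$\log|b|^2$ for a zero-free holomorphic $b$. Polarization
gives~\eqref{eq:normal-form}, so far with an arbitrary real $a$.

In the coordinate $\zeta$, a direct calculation gives
\[
 \frac{|D_z|^2}{\lambda(z)}=\frac{|z-w|^2}{|1-az\bar w|^2}=\omega(D),
 \qquad\omega(u)=\frac{1-e^{-au}}a,
\]
with $\omega(u)=u$ when $a=0$. Also $\Delta_zD=\lambda(z)$. Hence both
$\lambda(z)^{-1}\Delta_z$ and $\lambda(w)^{-1}\Delta_w$ act on functions of
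$u=D$ as $\omega\partial_u^2+\partial_u$. Using $\omega'=1-a\omega$, we can
write~\eqref{eq:pair} as
\begin{equation}\label{eq:radial}
 \omega^2Y''+2\omega(2-a\omega)Y'+\bigl(1+(1-a\omega)^2\bigr)Y
 =-m^2e^{-\gamma u}.
\end{equation}
This holds for small $u>0$. Both sides are analytic on $(0,\infty)$, so it
holds for every $u>0$.

As $u\to\infty$, we have $Y=c_1e^{-u}+O(e^{-2u})$, and this expansion may be
differentiated. The left side of~\eqref{eq:radial} is therefore
\[
 c_1e^{-u}\bigl((1+a)^2\omega^2-(4+2a)\omega+2\bigr)
 +O\bigl((1+\omega^2)e^{-2u}\bigr).
\]
If $a>0$, then $\omega\to1/a$ and the bracket tends to $(1-a)^2/a^2$. If
$a\le0$, then $\omega\to\infty$ and the bracket divided by $\omega^2$ tends
to $(1+a)^2$. Since $c_1>0$, the left side is eventually positive unless
$a=\pm1$. The right side is negative, so $a=\pm1$.

For these two values, the left side of~\eqref{eq:radial} equals
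$e^{-au}\Theta''$, where
\[
 \Theta(u)=(e^u-2+e^{-u})Y(u).
\]
Thus $\Theta''=-m^2e^{-\nu u}$ with $\nu=\gamma-a$. The function $\Theta$ is
bounded at infinity, and $\Theta(u)=mu+O(u^2)$ at zero
by~\eqref{eq:pole}. Boundedness and $\Theta(0)=0$ force $\nu>0$ and
$\Theta=m^2\nu^{-2}(1-e^{-\nu u})$. The slope at zero gives $\nu=m$.
Consequently $\gamma=m+a$ and
\[
 Y(u)=\frac{1-e^{-mu}}{e^u-2+e^{-u}}=\sum_{j\ge1}\min(j,m)e^{-ju},
\]
which proves~\eqref{eq:rigid-values}.
\end{proof}

\section{Classification of Gaussian determinants}\label{sec:determinants}

In this section $F=\det M$, as in Theorem~\ref{thm:matrix}. We show that a
determinantal structure with any kernel gives $R$ holomorphic form on some
disk.

\subsection{Correlation functions by deflation}

We use the Kac--Rice formula in the following
form~\cite[Theorem~6.2]{AW}. Let $W$ be a Gaussian field from an open subset
of $\R^d$ to $\R^d$ with $C^1$ paths. Suppose that $W(t)$ has a density
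$p_{W(t)}$ for every $t$, and that almost surely the Jacobian is nonzero at
every zero. Then the zeros have intensity
$p_{W(t)}(0)\,\E[\,|\det W'(t)|\mid W(t)=0]$.

\begin{lemma}\label{lem:vandermonde}
Suppose that the zeros of $\det M$ are almost surely simple and that
$(f(z_0),f'(z_0),f''(z_0))$ is nondegenerate. On a small disk $U$ about
$z_0$, for $n=2,3$,
\begin{equation}\label{eq:vandermonde}
 \wrho_n(z_1,\dots,z_n)=b_n(z_1,\dots,z_n)\prod_{i<j}|z_i-z_j|^2,
\end{equation}
where $b_n$ is real-analytic on all of $U^n$ and $b_2(z_0,z_0)>0$.
\end{lemma}
\begin{proof}
Choose $U$ so that the vector of divided differences
$(f[z_1],f[z_1,z_2],f[z_1,z_2,z_3])$ is nondegenerate on $U^3$, including at
coincident points. Given $z_1,\dots,z_n\in U$ and unit vectors
$v_1,\dots,v_n\in\C^m$, put $P_i=v_iv_i^*$ and $M_0=M$. Define successively
\[
 W_i=M_{i-1}(z_i)v_i,\qquad
 M_i(x)=M_{i-1}(x)(1-P_i)+\frac{M_{i-1}(x)-M_{i-1}(z_i)}{x-z_i}P_i.
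\]
The $M_i$ are holomorphic matrix functions. They and the $W_i$ are linear in
$M$ and depend holomorphically on the points $z_j$. Each step is inverted by
\begin{equation}\label{eq:inverse}
 M_{i-1}(x)=M_i(x)\bigl(1-P_i+(x-z_i)P_i\bigr)+W_iv_i^*,
\end{equation}
in which $M_i$ and $W_i$ may be prescribed freely.

It follows that the linear map $M\mapsto W=(W_1,\dots,W_n)$ is onto
$\C^{nm}$. By induction on $i$, it vanishes on the matrix functions divisible
by $\prod_{j\le n}(x-z_j)$. Hence $W$ is a surjective linear image of the
divided differences $M[z_1],\dots,M[z_1,\dots,z_n]$. It is thus a
nondegenerate Gaussian vector for every choice of the parameters.

If $W_i=0$, then~\eqref{eq:inverse} gives
\begin{equation}\label{eq:deflate}
 \det M_{i-1}(x)=(x-z_i)\det M_i(x).
\end{equation}
At a simple zero of its determinant, a matrix function has a one-dimensional
kernel. Therefore the zeros of $W$ in $(U\times\PP^{m-1})^n$, where
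$\PP^{m-1}$ is complex projective space, correspond bijectively to ordered
$n$-tuples of distinct zeros of $\det M$ in $U$. Here we regard $W$ as a
field on this manifold by choosing smooth local unit representatives $v_i$.

The derivative of $W$ is block triangular, since $W_i$ depends only on the
first $i$ pairs $(z_j,v_j)$. At a zero of $W$, the $i$th diagonal block acts
on $(s,y)\in\C\times v_i^\perp$ by
\[
 (s,y)\longmapsto sM_{i-1}'(z_i)v_i+M_{i-1}(z_i)y=M_i(z_i)(sv_i+y).
\]
Its real Jacobian is $|\det M_i(z_i)|^2$. By~\eqref{eq:deflate}, the full
Jacobian is
\[
 \prod_{i<j}|z_i-z_j|^2\prod_{i=1}^n|\det M_n(z_i)|^2,
\]
which is nonzero when the zeros are simple. The Kac--Rice formula, applied in
charts, now gives
\[
 \rho_n=\prod_{i<j}|z_i-z_j|^2\int_{(\PP^{m-1})^n}p_W(0)\,
 \E\Bigl[\prod_{i=1}^n|\det M_n(z_i)|^2\Bigm|W=0\Bigr]dv,
\]
where $dv$ is the product Fubini--Study volume. The integrand does not depend
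on the phases of the $v_i$.

By Gaussian conditioning and Wick's formula, the integrand is a polynomial in
the covariances of $W,M_n(z_1),\dots,M_n(z_n)$, divided by a power of the
covariance determinant of $W$. These covariances extend holomorphically in
the $z_i$ and $\bar z_i$, continuously in the $v_i$. By compactness, the
denominator is bounded away from zero in a complex neighborhood of
$(z_0,\dots,z_0)$, uniformly in the $v_i$. The integral is therefore
real-analytic after shrinking $U$. Division by $\prod_i\rho_1(z_i)$
gives~\eqref{eq:vandermonde}.

Finally, let $n=2$ and $z_1=z_2=z_0$. The map $M\mapsto(W_1,W_2,M_2(z_0))$ is
onto by~\eqref{eq:inverse}, and it vanishes on multiples of $(x-z_0)^3$. This
Gaussian vector is therefore nondegenerate. The conditional expectation above
is then positive, so $b_2(z_0,z_0)>0$.
\end{proof}

\subsection{Holomorphic form from cyclic products}

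\begin{lemma}\label{lem:cyclic}
If~\eqref{eq:normalized} and the conclusion of Lemma~\ref{lem:vandermonde}
hold, then $R$ has holomorphic form on a disk about $z_0$.
\end{lemma}
\begin{proof}
Extend $\wrho_2$ and $\wrho_3$ holomorphically to points
$(z_i,p_i)\in U\times U^*$. By~\eqref{eq:vandermonde}, they vanish when two
of the $z_i$ coincide or two of the $p_i$ coincide. For four points, put
\[
 e_{ij}=\wrho_2(i,j),\qquad r_{ij}=1-e_{ij},\qquad
 t_{ijl}=\wrho_3(i,j,l)-1+r_{ij}+r_{jl}+r_{li}.
\]
For almost every configuration with $p_i=\bar z_i$,
formula~\eqref{eq:normalized} gives $r_{ij}=\kappa_{ij}\kappa_{ji}$, where
$\kappa_{ij}=\kappa(z_i,z_j)$. It also shows that the cyclic product
$\tau_{ijl}=\kappa_{ij}\kappa_{jl}\kappa_{li}$ and its reverse are the roots
of
\begin{equation}\label{eq:quadratic}
 \tau^2-t_{ijl}\tau+r_{ij}r_{jl}r_{li}=0.
\end{equation}
By their definition, these products satisfy
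\begin{equation}\label{eq:cocycle}
 r_{24}\,\tau_{123}\tau_{134}=r_{13}\,\tau_{124}\tau_{234}.
\end{equation}

We next label the roots of~\eqref{eq:quadratic}. Write
$(z_i,p_i)=(z_0+\eps x_i,\bar z_0+\eps y_i)$ and $b=b_2(z_0,z_0)$. Let
$d_{ijl}$ be the determinant with rows $(1,x_i,y_i)$, $(1,x_j,y_j)$,
$(1,x_l,y_l)$. We have
\[
 e_{ij}=b\eps^2(x_i-x_j)(y_i-y_j)+O(\eps^3),\qquad\wrho_3=O(\eps^6).
\]
By Heron's formula, the discriminant of~\eqref{eq:quadratic} is
\[
 e_{ij}^2+e_{jl}^2+e_{li}^2-2(e_{ij}e_{jl}+e_{jl}e_{li}+e_{li}e_{ij})
 +O(\eps^6)=\eps^4\bigl(b^2d_{ijl}^2+O(\eps)\bigr).
\]
Let $\Omega\subset\C^8$ be the set where $d_{123},d_{134},d_{124},d_{234}$
are all nonzero. It is connected, being the complement of an algebraic
hypersurface. On a connected neighborhood $\mathcal N$ of $\{0\}\times\Omega$
in $\C\times\C^8$, the roots are holomorphic functions of $(\eps,x,y)$ of the
form
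\begin{equation}\label{eq:roots}
 \tau^\pm_{ijl}=1-\tfrac12(e_{ij}+e_{jl}+e_{li})
 \pm\tfrac12b\eps^2d_{ijl}+O(\eps^3).
\end{equation}

At almost every point of $\mathcal N$ with $\eps$ real and $y=\bar x$,
identity~\eqref{eq:cocycle} holds for one of the sixteen choices of roots.
The product of the sixteen corresponding holomorphic differences therefore
vanishes on $\mathcal N$. Since $\mathcal N$ is connected, one choice of
signs $s_1,\dots,s_4$ makes~\eqref{eq:cocycle} valid throughout $\mathcal N$.
At order $\eps^2$ the terms $e_{ij}$ cancel, leaving
\[
 s_1d_{123}+s_2d_{134}=s_3d_{124}+s_4d_{234}.
\]
This is a polynomial identity. Letting two of the four points coincide shows
that the signs of the two surviving triangles agree. Doing this for the pairs
$\{1,2\}$, $\{2,3\}$ and $\{3,4\}$ gives $s_1=s_2=s_3=s_4$.

Now take $x_1=x_2\ne x_3=x_4$, with $y_1\ne y_2$ and $y_3\ne y_4$. Such a
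point lies in $\Omega$. Here $r_{12}=r_{34}=1$, and $\wrho_3$ vanishes on all
four triangles. The roots for the triangle $123$ are thus $r_{13}$ and
$r_{23}$. Since
\[
 r_{13}-r_{23}=b\eps^2(x_1-x_3)(y_2-y_1)+O(\eps^3)
 =b\eps^2d_{123}+O(\eps^3),
\]
comparison with~\eqref{eq:roots} gives $\tau_{123}^+=r_{13}$ for small
$\eps\ne0$. The same calculation gives
\[
 \begin{array}{llll}
 \tau_{123}^+=r_{13},&\tau_{134}^+=r_{13},&
 \tau_{124}^+=r_{14},&\tau_{234}^+=r_{23},\\[2pt]
 \tau_{123}^-=r_{23},&\tau_{134}^-=r_{14},&
 \tau_{124}^-=r_{24},&\tau_{234}^-=r_{24}.
 \end{array}
\]
For either common sign, \eqref{eq:cocycle} reduces to
$r_{13}r_{24}=r_{14}r_{23}$. Thus
\[
 R(z,w,p_1,p_3)R(z,w,p_2,p_4)=R(z,w,p_1,p_4)R(z,w,p_2,p_3)
\]
on an open subset of $U^2\times(U^*)^4$, and hence everywhere.

Shrink $U$ so that $R$ is close to $1$, and put $\widetilde D=-\log R$. The
last identity gives $\widetilde D_{pq}=0$. Because $R$ is real when
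$p=\bar z$ and $q=\bar w$, complex conjugation gives $\widetilde D_{zw}=0$ as
well. Moreover, $\widetilde D$ vanishes when $z=w$ and when $p=q$. Therefore
$\widetilde D=[\widetilde\varphi]$ with
$\widetilde\varphi(z,p)=\widetilde D(z,z_0,p,\bar z_0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:matrix}}

\begin{proof}
Suppose that $Z(\det M)$ is determinantal. If $K$ has rank two,
Lemma~\ref{lem:global} shows that it is of sphere type. Otherwise choose
$z_0$ at which $(f,f',f'')$ is nondegenerate. The zeros are simple, so
Lemmas~\ref{lem:vandermonde} and~\ref{lem:cyclic} give $R$ holomorphic form
near $z_0$. Proposition~\ref{prop:rigidity} yields~\eqref{eq:normal-form}.
The value $a=-1$ would give $K$ rank two on $U$, and hence on $\Lambda$. Thus
$a=1$, and $K$ is of disk type by Lemma~\ref{lem:global}.

Conversely, if $K$ is of either type, then $\det M$ has the law of
\[
 h^m\det\Bigl(\sum_{n\ge0}G_ng^n\Bigr)\qquad\text{or}\qquad
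 \det(h_0G_0+h_1G_1).
\]
By~\cite{PV,K}, its zeros have the law of $g^{-1}(H_m)$ or $g^{-1}(\Sph_m)$.
The preimage of a determinantal process under a univalent map is
determinantal.
\end{proof}

\section{Polygafs and their function laws}\label{sec:polygafs}

We will use the fact that $H_m$, $\Sph_m$ and their univalent preimages are
determined by their factorial moment measures. This follows from Hadamard's
bound $\FM_n(A^n)\le\FM_1(A)^n$, which makes the expansion of the Laplace
functional converge.

\subsection{Proof of Theorem~\ref{thm:polygaf}}

\begin{proof}
Let $L$ be the holomorphic kernel. The intensity is not zero, so we can
choose a small disk $U$ on which $\lambda>0$ and such that $L$ has no zeros
on $U^2$. There $R$ has holomorphic form with
$\widetilde\varphi(z,p)=\log L(z,\bar p)$. By
Proposition~\ref{prop:rigidity} and Lemma~\ref{lem:global}, $K$ is of disk
type if $a=1$ and of sphere type if $a=-1$.

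The identity $\widetilde D=(m+a)D$ says that on $U^2$ the quotient
$L(z,w)/K(z,w)^{m+a}$ is a function of $z$ times a function of $w$. Such
factors cancel in normalized determinants. Hence, on $U^n$,
\[
 \frac{\det[L(z_i,z_j)]}{\prod_iL(z_i,z_i)}
 =\frac{\det[K(z_i,z_j)^{m+a}]}{\prod_iK(z_i,z_i)^{m+a}}.
\]
After clearing denominators, both sides are real-analytic on $\Lambda^n$, so
the identity holds almost everywhere there. The right side is the normalized
correlation function of $g^{-1}(H_m)$ when $a=1$, and of $g^{-1}(\Sph_m)$
when $a=-1$. In each case that process has intensity $m\lambda/\pi$, as does
$Z(F)$. All factorial moment measures therefore agree, and so do the laws.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:function}}\label{subsec:function-proof}

For an automorphism $\phi$ of $\D$ with $\phi(b)=0$, put
$C_\phi(z)=(1-\bar bz)/\sqrt{1-|b|^2}$. We use the following result of Fang,
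Guo, Hou and Zhou~\cite[Theorems~1.2(ii) and~1.3(ii)]{FGHZ}. Let $F_0$ be a
random analytic function on $\D$ such that $Z(F_0)$ has law $H_m$,
$\log|F_0(0)|\in L^2$, and $F_0\circ\phi\overset d=C_\phi^mF_0$ for every
$\phi$. Then
\begin{equation}\label{eq:scale}
 F_0\ \overset d=\ S\det\Bigl(\sum_{n\ge0}G_nz^n\Bigr),
\end{equation}
where the random variable $S>0$ is independent of the $G_n$.

\begin{proof}
Let $F_0$ be the polygaf on $\D$ defined by the same polynomial $Q$ and the
covariance $K_1(z,w)=(1-z\bar w)^{-1}$. Then
$F\overset d=h^m\,F_0\circ g$, so it suffices to prove~\eqref{eq:scale} with
$S$ constant. We have $\log|F_0(0)|\in L^2$. The identity
\[
 K_1(\phi(z),\phi(w))=C_\phi(z)\overline{C_\phi(w)}K_1(z,w)
\]
and the homogeneity of $Q$ give $F_0\circ\phi\overset d=C_\phi^mF_0$.

By Theorem~\ref{thm:polygaf}, $Z(F_0)$ agrees in law with $H_m$ on the open
set $g(\Lambda)$. In particular its points are simple there, and by M\"obius
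invariance they are simple on all of $\D$. The matrix $[K_1(z_i,z_j)]$ is
invertible at distinct points. Lemma~\ref{lem:field} shows that the
correlation functions of $Z(F_0)$ are real-analytic on the connected set of
$n$-tuples of distinct points. They therefore agree everywhere with those of
$H_m$. Thus $Z(F_0)$ has law $H_m$, and~\eqref{eq:scale} holds.

It remains to compare variances. Proposition~\ref{prop:rigidity} applies both
to $Q$ and to the determinant, so
\[
 \Var\log|F_0(0)|^2=\sum_{j\ge1}\frac{\min(j,m)}{j^2}=\Var\log|\det G_0|^2.
\]
By independence in~\eqref{eq:scale}, $\Var\log S=0$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:excluded}}

\begin{proof}
All three processes have holomorphic kernels. If one of them were the zero
process of a polygaf of degree $m$, Theorem~\ref{thm:polygaf} would give
\[
 \rho_1=\frac m\pi\,\frac{|g'|^2}{(1-a|g|^2)^2},\qquad
 \Delta\log\rho_1=\frac{2\pi a}m\,\rho_1,\qquad a=\pm1,
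\]
away from a possible pole of $g$. The infinite Ginibre process has constant
positive intensity, which violates the second identity. For $H_\alpha$ one
has $\Delta\log\rho_1=2\pi\rho_1/\alpha$, which forces $\alpha=m$.

The Bergman process of an annulus has infinitely many points, so we would be
in the case $a=1$. Its intensity is the diagonal of the Bergman kernel $B$.
Polarizing the first identity gives
\[
 B(z,w)=\frac m\pi\,
 \frac{g'(z)\overline{g'(w)}}{(1-g(z)\overline{g(w)})^2}.
\]
Each function $B(\cdot,w)$ would then have a primitive on the annulus. These
functions span a dense subspace of the Bergman space, and the period around
the annulus is a continuous functional. Every function in that space would
have period zero, which is false for $1/z$.
\end{proof}

\end{document}
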